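\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\mca}{\mathscr A}
\newcommand{\mcf}{\mathscr F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Attenuation and activity in PET]{Recovery of attenuation and activity for non-convex bodies in positron emission tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of both the attenuation and the activity from three dimensional PET data without time-of-flight information. Under two assumptions on the boundary of the body, we prove global uniqueness whenever the body is not star-shaped. In the interior the coefficients need only be bounded and of bounded variation. For the other non-convex bodies we prove uniqueness for generic smooth activity. The proofs rest on nonlinear interactions of singularities along lines tangent to the body.
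\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
In positron emission tomography (PET), a tracer emits pairs of photons in opposite directions, and a pair is recorded only if both photons leave the body. Let $\Omega\subset\R^3$ be the body, $f$ the activity of the tracer and $a$ the attenuation coefficient. With $X$ denoting the X-ray transform, the measurement on a line $\ell$ is
\begin{equation}\label{eq-pet}
P(a,f)(\ell)=e^{-Xa(\ell)}\,Xf(\ell),\qquad Xu(\ell)=\int_\ell u\,d\mathcal H^1.
\end{equation}
If $a$ is known, say from a CT scan, then $f$ is found by inverting $X$. The \emph{identification problem} asks whether $P(a,f)$ alone determines both $a$ and $f$. Two pairs $(a_1,f_1)$ and $(a_2,f_2)$ have the same data exactly when
\begin{equation}\label{eq-main}
Xf_2=e^{Xb}\,Xf_1,\qquad b=a_2-a_1.
\end{equation}
Thus one has to decide when a certain nonlinear function of X-ray transforms is again an X-ray transform. This does happen for radial functions on a ball, see Remark \ref{rem-ball}. We show that the shape of the body can rule it out. Here is the simplest form of our result.

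\begin{theorem}\label{thm-intro}
Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary and connected complement that satisfies (A1), (A2) of Section \ref{sec-main}. Suppose that $\Omega$ is not star-shaped. If two admissible pairs satisfy $P(a_1,f_1)=P(a_2,f_2)$, then $a_1=a_2$ and $f_1=f_2$.
\end{theorem}

Admissible pairs are bounded, of bounded variation and $C^1$ near $\p\Omega$, with $f\ge0$ in $\Omega$ and $f>0$ on $\p\Omega$. In particular they may jump across any number of unknown organ boundaries. There is no assumption of smallness, analyticity or genericity on $a$ and $f$. Assumption (A1) holds for generic surfaces, and (A2) holds whenever the set of concave points does not disconnect $\p\Omega$. Star-shaped bodies are treated in Theorems \ref{thm-main} and \ref{thm-gen}.

Joint reconstruction in emission tomography goes back to Censor, Gustafson, Lent and Tuy \cite{CGLT}; see Berker--Li \cite{BL} for a review. For PET, Natterer and Herzog \cite{NH} used the range conditions of the Radon transform, and Nuyts et al.\ \cite{Nu} used a likelihood method. In practice such reconstructions suffer from cross-talk between $a$ and $f$. The main uniqueness theorem, due to Defrise, Rezaei and Nuyts \cite{DRN}, requires time-of-flight data, which have one more variable, and it determines $Xa$ up to a constant. The recent work \cite{DS} obtains local identifiability by adding a second class of detected events. We know of no earlier global uniqueness theorem for the data \eqref{eq-pet} in which both coefficients are general functions. For the related but different transform of SPECT, Stefanov \cite{St} proved local uniqueness under a non-trapping condition. Holman and Richardson \cite{HR} used expansions at tangent lines to recover piecewise constant attenuation, under a non-cancellation condition.

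Our starting point is the work of Wang and Zou \cite{WZ} on metal artifacts in CT, which follows \cite{PCS,PUW}; see \cite{WK} for cone beam data. Their idea is that a nonlinear function of the X-ray data of an object with an edge acquires singularities which the linear data do not have, and that the non-convexity of the edge decides where these occur. In \cite{WZ} the new singularities are artifacts. We use the same mechanism as a source of information, because in \eqref{eq-main} the left side is linear and so the new terms on the right must cancel. Near a line tangent to $\p\Omega$ at $y$, an X-ray transform has a square root singularity. The interaction of this singularity with itself determines $a(y)$ and $f(y)$. Its interaction with the rest of the line then determines $Xa$ on other lines tangent at $y$. If the body is not convex, some of these lines pass through it, and the edge serves as a transmission source. A recovered source is also used to probe the attenuation by Webber and Holman \cite{WH}, for Compton cameras.

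To pass from tangent lines to the coefficients we need a support theorem. Boman and Quinto \cite{BQ} proved such theorems for real analytic line complexes. Our surface is only smooth. We combine the moment method of Hamaker, Smith, Solmon and Wagner \cite{HSSW} and Strichartz \cite{Str} with Bony's theorem on invariant sets \cite{Bo}.

Section \ref{sec-main} contains the assumptions and the main results. In Section \ref{sec-sing} we describe the tangent lines and the singularities they carry, and in Section \ref{sec-non} we compute the nonlinear interactions. Section \ref{sec-prop} spreads the resulting information over the tangent lines, and Section \ref{sec-char} completes the proof of Theorem \ref{thm-main}. Star-shaped bodies are the subject of Section \ref{sec-star}.

\section{Statement of the main results}\label{sec-main}
Throughout, $\Omega\subset\R^3$ is a bounded open set with smooth boundary such that $\R^3\setminus\Ob$ is connected. It may have several components, and we regard it as known.

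Let $\mca(\Omega)$ be the space of real functions $u\in L^\infty(\R^3)\cap BV(\R^3)$ which vanish outside $\Omega$ and which agree, in the part of $\Omega$ near $\p\Omega$, with a function in $C^1(\Ob)$. For $y\in\p\Omega$ we write $u(y)$ for the limit from inside. A pair $(a,f)\in\mca(\Omega)^2$ is \emph{admissible} if $f\ge0$ and $f(y)>0$ for all $y\in\p\Omega$. Equality of data means equality on almost every line.

Let $\nu$ be the outward unit normal and let $A=d\nu$ be the shape operator of $\p\Omega$. Denote by $\T$ the unit tangent bundle of $\p\Omega$. For $(y,\theta)\in\T$ put
\[
\ell(y,\theta)=y+\R\theta,\qquad \kappa(y,\theta)=A_y\theta\cdot\theta,
\]
and let $\T_+=\{\kappa>0\}$. If $(y,\theta)\in\T_+$, then near $y$ the line $\ell(y,\theta)$ meets $\Ob$ only at $y$. We call $\theta$ a \emph{positive direction} at $y$. The open set of boundary points that have a positive direction is denoted by $\p_+\Omega$. Its complement is the set of concave points, where $A\le0$. We assume the following.
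\begin{enumerate}
\item[(A1)] With finitely many exceptions, every point of $\p_+\Omega$ where $\det A=0$ is a fold of the Gauss map. That is, $d(\det A)$ does not vanish on the line $\ker A$.
\item[(A2)] Every connected component of $\p_+\Omega$ contains a point $y$ with a positive direction $\theta$ such that $\ell(y,\theta)\cap\Ob=\{y\}$.
\end{enumerate}
Assumption (A1) holds for an open dense set of embedded surfaces \cite{BW}. Assumption (A2) is automatic if $\p_+\Omega$ is connected, as one sees by taking a boundary point farthest from the origin. Examples are a pair of balls with disjoint closures, and a dumbbell of revolution whose profile is a graph with simple inflection points.

The \emph{kernel} of $\Omega$ is the compact convex set
\[
\Omega^*=\{p\in\R^3:(y-p)\cdot\nu(y)\ge0\text{ for all }y\in\p\Omega\}.
\]
It consists of the points about which $\Ob$ is star-shaped. Our main result confines any failure of uniqueness to this set.

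\begin{theorem}\label{thm-main}
Assume (A1), (A2). If $(a_1,f_1)$ and $(a_2,f_2)$ are admissible and $P(a_1,f_1)=P(a_2,f_2)$, then
\[
a_1=a_2\quad\text{and}\quad f_1=f_2\qquad\text{almost everywhere in }\R^3\setminus\Omega^*.
\]
\end{theorem}

Theorem \ref{thm-intro} is the case $\Omega^*=\emptyset$. The proof uses the data only in an arbitrarily small neighborhood of the tangent lines.

Inside the kernel we need a condition on one of the activities. A \emph{pencil} is the set of lines that lie in a given plane and pass through a given point of it. Call a line \emph{regular} if it meets $\Omega$ and is transversal to $\p\Omega$. We say that $f$ is \emph{nondegenerate} if $Xf$ is not constant on any nonempty open arc of regular lines in a pencil.

\begin{theorem}\label{thm-gen}
Assume (A1), (A2), and suppose that $\Omega$ is not convex. Let $(a_1,f_1)$ and $(a_2,f_2)$ be admissible pairs in $C^2(\Ob)$ with the same data. If $f_1$ is nondegenerate, then $a_1=a_2$ and $f_1=f_2$. Moreover, the nondegenerate functions contain a dense $G_\delta$ subset of $C^\infty(\Ob)$.
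\end{theorem}

\begin{remark}\label{rem-ball}
Some hypothesis on the shape is needed in Theorem \ref{thm-intro}, by the following well known example. Let $\Omega$ be the unit ball, $a_1=f_1=\chi_\Omega$, and let $b\in C_c^\infty(\Omega)$ be radial and small. Then $(e^{Xb}-1)Xf_1$ is a smooth even function of the distance from the line to the origin, supported in $(-1,1)$. By Abel inversion it equals $Xd$ for a small radial $d\in C_c^\infty(\Omega)$. The admissible pair $(a_1+b,f_1+d)$ has the same data as $(a_1,f_1)$. Our theorems give no information on convex bodies or on the planar problem, and we do not prove stability.
\end{remark}

\section{Generation of singularities from tangent lines}\label{sec-sing}

\subsection{Preliminaries on tangent lines}
A vector $(\dot y,\dot\theta)$ is tangent to $\T$ at $(y,\theta)$ exactly when
\begin{equation}\label{eq-tan}
\dot y\cdot\nu=0,\qquad\dot\theta\cdot\theta=0,\qquad A\dot y\cdot\theta+\nu\cdot\dot\theta=0.
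\end{equation}
On $\T_+$ put $\theta^\perp=\nu\times\theta$ and $\sigma=(A\theta\cdot\theta^\perp)/\kappa$. By \eqref{eq-tan}, the vector fields
\begin{equation}\label{eq-frame}
R=(0,\theta^\perp),\qquad W=(\theta^\perp-\sigma\theta,0),\qquad H=(\theta,-\kappa\nu)
\end{equation}
form a frame on $\T_+$. The field $R$ turns the line about $y$ in the tangent plane. The field $W$ slides it along $\p\Omega$ while keeping its direction.

Define $\Psi:\T\times\R\to\R^3$ by $\Psi(y,\theta,t)=y+t\theta$. On $\T_+\times\R$ we have
\[
\p_t\Psi=\theta,\qquad (W+\sigma\p_t)\Psi=\theta^\perp,\qquad R\Psi=t\theta^\perp,\qquad H\Psi=\theta-t\kappa\nu.
\]
Hence $\Psi$ is a submersion on $\T_+\times(\R\setminus0)$, and it is constant along the vector field
\begin{equation}\label{eq-Y}
Y=t(W+\sigma\p_t)-R.
\end{equation}
Let $D=1+\operatorname{diam}\Omega$. If $\U\Subset\T_+$ and $t_0>0$, the submersion property gives
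\begin{equation}\label{eq-push}
\int_\U\int_{t_0\le|t|\le D}|v\circ\Psi|\,dt\,dy\,d\theta\le C\|v\|_{L^1(\R^3)}.
\end{equation}

Now let $u$ be a bounded function, possibly vector valued, that vanishes outside $\Omega$. For $\U\Subset\T_+$ there is $t_0>0$ such that $y+t\theta\notin\Ob$ whenever $(y,\theta)\in\U$ and $0<|t|\le t_0$. So $u\circ\Psi$ is well defined almost everywhere, and over $\U$ it is supported in $t_0\le|t|\le D$. In particular $Xu$ is defined almost everywhere on $\T_+$. We set
\[
\mcf(u)=\{(y,\theta)\in\T_+:\ \ell(y,\theta)\setminus\{y\}\text{ meets }\supp u\}.
\]
Since $\Psi$ is a submersion for $t\ne0$, the set $\mcf(u)$ is the projection of $\supp(u\circ\Psi)$ to $\T_+$. It is closed in $\T_+$ and invariant under $\theta\mapsto-\theta$.

\subsection{The square root singularity}
Fix $(y_0,\theta_0)\in\T_+$ and put $e=-\nu(y_0)$. For $(y,\theta)$ in a small neighborhood $\U$ of $(y_0,\theta_0)$ and small $s\ge0$, consider the lines
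\[
\ell_s=\ell(y,\theta)+se.
\]
Modulo $\theta$, the variations of $\ell_0$ in the directions $R,W,H,\p_s$ are $t\theta^\perp$, $\theta^\perp$, $-t\kappa\nu$ and $e$. These are linearly independent, so $(y,\theta,s)$ are local coordinates on the space of lines.

\begin{lemma}\label{lm-exp}
If $\U$ is small enough, there is a function $\rho=\rho(y,\theta,s)$, comparable to $\sqrt s$, with the following properties for every $u\in\mca(\Omega)$.
\begin{enumerate}
\item For small $s\ge0$, the function $Xu(\ell_s)$ is bounded and depends continuously on $s$ in $L^1(\U)$. For almost every $(y,\theta)\in\U$,
\begin{equation}\label{eq-exp1}
Xu(\ell_s)=Xu(\ell_0)+u(y)\rho+o(\rho)\qquad\text{as }s=2^{-j}\to0.
\end{equation}
\item If $(y_0,\theta_0)\notin\mcf(u)$, then after shrinking $\U$,
\begin{equation}\label{eq-exp2}
Xu(\ell_s)=u(y)\rho+o(\rho^2)\qquad\text{as }s\to0.
\end{equation}
\end{enumerate}
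\end{lemma}
\begin{proof}
Let $r$ be the signed distance to $\p\Omega$, negative in $\Omega$. Then
\[
r(y+t\theta+se)=\tfrac12\kappa t^2-s\,|e\cdot\nu(y)|+O(|t|^3+s|t|+s^2).
\]
For small $t_0$ and $s$ this is a strictly convex function of $t\in[-t_0,t_0]$, positive at the endpoints. It is negative on an interval with endpoints $\pm c\sqrt s+O(s)$, where $c=(2|e\cdot\nu(y)|/\kappa)^{1/2}$. Let $\rho$ be the length of this interval. On it we have
\[
u(y+t\theta+se)=u(y)+t\,\theta\cdot\nabla u(y)+o(\sqrt s),
\]
and the integral of $t$ over it is $O(s^{3/2})$. So the part $|t|\le t_0$ of the line contributes $u(y)\rho+o(\rho^2)$, and this contribution is continuous in $s$.

Let $I_s(y,\theta)$ be the contribution of $|t|>t_0$. By \eqref{eq-push} and $u\in BV$,
\[
\|I_s-I_{s'}\|_{L^1(\U)}\le C\|u(\cdot+se)-u(\cdot+s'e)\|_{L^1}\le C'|s-s'|.
\]
This gives the continuity. It also shows that $\sum_j2^{j/2}|I_{2^{-j}}-I_0|$ is integrable on $\U$. Its terms therefore tend to zero almost everywhere, which proves \eqref{eq-exp1}. In case (2), the part $|t|\ge t_0$ of $\ell(y_0,\theta_0)$ has positive distance from $\supp u$. Hence $I_s=0$ when $\U$ and $s$ are small.
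\end{proof}

\section{Nonlinear interactions at the boundary}\label{sec-non}
For the rest of the paper, $(a_1,f_1)$ and $(a_2,f_2)$ are admissible pairs with the same data. We write
\[
b=a_2-a_1,\qquad d=f_2-f_1,\qquad\mcf=\mcf\big((b,d)\big).
\]
In the coordinates $(y,\theta,s)$, equation \eqref{eq-main} holds almost everywhere on $\U$ for almost every $s$. By the continuity in Lemma \ref{lm-exp}, it holds almost everywhere on $\U$ for \emph{every} small $s\ge0$. So we may insert the expansions along $s=2^{-j}$.

We first use the interaction of the square root with itself. It produces a term of order $\rho^2$, and by \eqref{eq-exp2} the transform $Xd$ has no such term.

\begin{lemma}\label{lm-self}
If $(y_0,\theta_0)\in\T_+\setminus\mcf$, then $b(y)=d(y)=0$ for all $y\in\p\Omega$ near $y_0$.
\end{lemma}
\begin{proof}
Write \eqref{eq-main} as $Xd=(e^{Xb}-1)Xf_1$. Apply \eqref{eq-exp2} to $b$ and $d$, and \eqref{eq-exp1} to $f_1$. With $G=Xf_1(\ell_0)$ and all coefficients evaluated at $y$, we get for almost every $(y,\theta)\in\U$
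\begin{align*}
d\rho+o(\rho^2)&=\big(b\rho+\tfrac12b^2\rho^2+o(\rho^2)\big)\big(G+f_1\rho+o(\rho)\big)\\
&=Gb\,\rho+\big(f_1b+\tfrac12Gb^2\big)\rho^2+o(\rho^2).
\end{align*}
Thus $d=Gb$, and
\[
0=f_1b+\tfrac12Gb^2=b\big(f_1+\tfrac12d\big)=\tfrac12b\,(f_1+f_2).
\]
Since $f_1+f_2>0$ on $\p\Omega$, we get $b(y)=0$ and then $d(y)=0$. These $y$ are dense in a neighborhood of $y_0$, and $b,d$ are continuous on $\p\Omega$.
\end{proof}

Next we use the interaction of the square root with the rest of the line.

\begin{lemma}\label{lm-cross}
Suppose that $b=d=0$ on an open set $U\subset\p\Omega$. Then $Xb=Xd=0$ on $\ell(y,\theta)$ for almost every $(y,\theta)\in\T_+$ with $y\in U$.
\end{lemma}
\begin{proof}
Work near any point of $\T_+$ over $U$. Put $h=Xb(\ell_0)$ and $G_j=Xf_j(\ell_0)$. Since $b(y)=0$ and $f_2(y)=f_1(y)$, equations \eqref{eq-main} and \eqref{eq-exp1} give, almost everywhere,
\[
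G_2+f_1(y)\rho+o(\rho)=\big(e^h+o(\rho)\big)\big(G_1+f_1(y)\rho+o(\rho)\big).
\]
Therefore $G_2=e^hG_1$ and $f_1(y)=e^hf_1(y)$. As $f_1(y)>0$, we conclude that $h=0$ and $G_2=G_1$.
\end{proof}

\section{Propagation over the tangent lines}\label{sec-prop}
In this section we prove that $\mcf$ is empty. Let $F$ be a closed subset of a manifold. A covector $n$ is an \emph{exterior normal} of $F$ at $m\in F$ if $n=d\varphi(m)$ for a smooth function $\varphi$ whose restriction to $F$ has a local maximum at $m$. Such an $n$ annihilates the velocity at $m$ of every $C^1$ curve in $F$ passing through $m$. We use the following converse, see \cite{Bo} and \cite[Theorem 8.5.11]{Ho}.

\begin{lemma}[Bony]\label{lm-bony}
Let $V$ be a smooth vector field that is annihilated by all exterior normals of $F$. Then every integral curve of $V$ that meets $F$ is contained in $F$.
\end{lemma}

\subsection{Propagation at a fixed boundary point}
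The next lemma is a linear support theorem.

\begin{lemma}\label{lm-pencil}
Let $u$ be bounded and vanish outside $\Omega$. Let $U\subset\p\Omega$ be open, and suppose that $Xu=0$ almost everywhere on $\T_+(U)=\{(y,\theta)\in\T_+:y\in U\}$. Then for each $y\in U$, either all positive directions at $y$ belong to $\mcf(u)$ or none does.
\end{lemma}
\begin{proof}
Let $B=u\circ\Psi$ and
\[
M_k(y,\theta)=\int t^kB(y,\theta,t)\,dt,\qquad k\ge0.
\]
By assumption $M_0=0$ on $\T_+(U)$. Since $Y\Psi=0$, we have $YB=0$ in the sense of distributions where $t\neq0$; this follows from the smooth case and \eqref{eq-push}. It also holds near $t=0$, where $B$ vanishes. Multiplying by $t^k$ and integrating in $t$, we obtain from \eqref{eq-Y}
\begin{equation}\label{eq-rec}
WM_{k+1}=RM_k+(k+1)\sigma M_k.
\end{equation}

We claim that an integral curve $\gamma$ of $W$ in $\T_+(U)$ either lies in $\mcf(u)$ or misses it. The set of $\tau$ with $\gamma(\tau)\notin\mcf(u)$ is open. Let $\tau_*$ belong to its closure. Choose a flow box of $W$ about $\gamma(\tau_*)$, and a nearby point $\gamma(\tau')\notin\mcf(u)$ inside it. Make the box so thin that its cross section through $\gamma(\tau')$ misses $\mcf(u)$. All the $M_k$ vanish near this cross section. If $M_k=0$ in the box, then $WM_{k+1}=0$ there by \eqref{eq-rec}, and hence $M_{k+1}=0$ in the box. By induction all moments vanish in the box. Since $B$ has compact support in $t$, it vanishes over the box. So $\gamma(\tau_*)\notin\mcf(u)$, and the claim follows.

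Let $n$ be an exterior normal of $\mcf(u)$ at $m\in\T_+(U)$. By the claim, $n(W)=0$. Choose $t\ne0$ with $\Psi(m,t)\in\supp u$. The map $\Psi$ is constant on the integral curve of $Y$ through $(m,t)$. Near $m$, the projection of this curve to $\T_+$ therefore lies in $\mcf(u)$. Its velocity at $m$ is $tW-R$, so $n(tW-R)=0$. Thus $n(R)=0$.

By Lemma \ref{lm-bony}, the set $\mcf(u)$ is invariant under the flow of $R$ in $\T_+(U)$. The positive directions at $y$, if there are any, form either a circle or two opposite arcs. Since $\mcf(u)$ is invariant under $\theta\mapsto-\theta$, the proof is complete.
\end{proof}

\subsection{Propagation along the boundary}
We now return to the two pairs with the same data.

\begin{prop}\label{prop-empty}
Under (A1), (A2) we have $\mcf=\emptyset$.
\end{prop}
\begin{proof}
Suppose that $(y_0,\theta_0)\in\T_+\setminus\mcf$. By Lemmas \ref{lm-self} and \ref{lm-cross}, the function $u=(b,d)$ satisfies the hypothesis of Lemma \ref{lm-pencil} in a neighborhood of $y_0$. So no positive direction at $y_0$ belongs to $\mcf$. It follows that
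\[
\mcf=\{(y,\theta)\in\T_+:y\in\Gamma\}
\]
for some set $\Gamma\subset\p_+\Omega$. This set is closed in $\p_+\Omega$, because its complement is the projection of the open set $\T_+\setminus\mcf$.

Let $y\in\Gamma$ and let $\theta$ be any positive direction at $y$. Choose $t\ne0$ with $y+t\theta\in\supp u$. As in the previous proof, the integral curve of $Y$ through $(y,\theta,t)$ projects to a curve in $\mcf$, and hence to a curve in $\Gamma$. The velocity of the latter at $y$ is $t(\theta^\perp-\sigma\theta)$. This vector is nonzero and orthogonal to $A\theta\ne0$, so it is a nonzero multiple of $\nu\times A\theta$. We draw two conclusions. First, $\Gamma$ has no isolated points. Second, every exterior normal of $\Gamma$ at $y$ annihilates $\nu\times A\theta$ for an open arc of $\theta$, and so annihilates $\nu\times Av$ for all $v\in T_y\p\Omega$. By Lemma \ref{lm-bony}, $\Gamma$ is invariant under the flows in $\p_+\Omega$ of all vector fields
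\begin{equation}\label{eq-fields}
\nu\times Av,\qquad v\text{ a smooth vector field on }\p\Omega.
\end{equation}

Where $\det A\neq0$ these fields span the tangent plane, so the indicator function of $\Gamma$ is locally constant there. At a fold point, $A$ is symmetric of rank one, and the fields \eqref{eq-fields} span $\ker A$. By (A1), one of them is transversal to the curve $\{\det A=0\}$. Its integral curves join the two sides of this curve, so the indicator function is locally constant near a fold point as well.

Let $C$ be a component of $\p_+\Omega$, and let $E$ be the finite exceptional set in (A1). The set $C\setminus E$ is connected, so it either lies in $\Gamma$ or misses $\Gamma$. In the first case $C\subset\Gamma$, as $\Gamma$ is closed. This contradicts (A2), since $\supp u\subset\Ob$. In the second case $C\cap\Gamma$ is finite, and so it is empty because $\Gamma$ has no isolated points.
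\end{proof}

\section{Characterization of the determined region}\label{sec-char}
It remains to see which points lie on the lines of $\T_+$.

\begin{lemma}\label{lm-cover}
Almost every $p\in\Omega\setminus\Omega^*$ lies on $\ell(y,\theta)$ for some $(y,\theta)\in\T_+$.
\end{lemma}
\begin{proof}
By Sard's theorem we may assume that $p$ is a regular value of $\Psi:\T\times\R\to\R^3$. Then $C_p=\Psi^{-1}(p)$ is a compact one dimensional manifold. Consider a point of $C_p$ where $\kappa=0$. By \eqref{eq-tan}, the vector $(\dot y,\dot\theta,\dot t)=(\theta,0,-1)$ is tangent to $\T\times\R$ there. It lies in $\ker d\Psi$, so it spans the tangent line of $C_p$. Hence the map $C_p\ni(y,\theta,t)\mapsto\theta$ has zero derivative wherever $\kappa=0$. The image of these points is therefore a compact subset of $\mathbb S^2$ of zero length.

Let $N$ be the union of the lines through $p$ with these directions. It is closed and $\mathcal H^2(N)=0$. The projection of $N$ to any plane has measure zero, so removing $N$ does not disconnect any ball. It follows that $O=\R^3\setminus(\Ob\cup N)$ is connected and dense in $\R^3\setminus\Ob$.

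For $x\in O$ consider the ray $\{x+t(x-p):t\ge0\}$. Let $O_0$ be the set of $x\in O$ whose ray misses $\Ob$, and let $O_1$ be the set of those whose ray meets $\Omega$. Both sets are open, and $O_0$ contains all distant points of $O$. Since $p\notin\Omega^*$, there is $y_1\in\p\Omega$ with $(y_1-p)\cdot\nu(y_1)<0$. The ray from $p$ through $y_1$ enters $\Omega$ transversally at $y_1$, so $O_1\neq\emptyset$.

By connectedness there is $x\in O\setminus(O_0\cup O_1)$. Its ray meets $\p\Omega$ at some point $y\neq x$ but does not meet $\Omega$. So the ray is tangent at $y$, with $\kappa\ge0$. Finally $\kappa\ne0$ because $x\notin N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-empty}, no line $\ell(y,\theta)$ with $(y,\theta)\in\T_+$ meets $\supp b\cup\supp d$ at a point of $\Omega$. By Lemma \ref{lm-cover}, $b=d=0$ almost everywhere in $\Omega\setminus\Omega^*$. Both functions vanish outside $\Omega$.
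\end{proof}

\section{Uniqueness inside the kernel}\label{sec-star}
We now prove Theorem \ref{thm-gen}, so the coefficients belong to $C^2(\Ob)$. Their X-ray transforms are $C^2$ near every regular line, and $Xf_1>0$ there. As in \cite{DRN}, we turn a differential range condition into a first order equation for $Xb$. In our case the range condition is John's equation \cite{Jo}.

\begin{lemma}\label{lm-john}
Suppose that $\supp b$ is contained in a closed ball and touches its boundary sphere at $p$. Let $\Pi$ be the tangent plane of the sphere at $p$. Then the derivative of $Xf_1$ along the pencil of lines in $\Pi$ through $p$ vanishes at every regular line of this pencil.
\end{lemma}
\begin{proof}
Let $\ell$ be such a line. Choose Cartesian coordinates in which $p=0$, $\ell$ is the $x_3$-axis, $\Pi=\{x_2=0\}$, and the ball has center $(0,-r,0)$ and radius $r$. Parametrize lines by $z\mapsto(\alpha+z\beta,z)$ with $\alpha,\beta\in\R^2$. The pencil is then the $\beta_1$-axis. Put $h=Xb$ and $g=Xf_1$.

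We first show that $\ell\in\supp h$. Suppose not, and let $m_k=\int z^kb(\alpha+z\beta,z)\,dz$. Then $m_0=0$ on a set of the form
\[
|\alpha_1|<\epsilon,\qquad\alpha_2>-\epsilon,\qquad|\beta|<\epsilon',
\]
since each of these lines is either close to $\ell$ or misses the ball. We have $\p_{\alpha_2}m_{k+1}=\p_{\beta_2}m_k$, and $m_{k+1}=0$ for large $\alpha_2$. By induction all $m_k$ vanish on this set. So $b=0$ near $p$, which is a contradiction.

Let $w=(1+|\beta|^2)^{1/2}$ and
\[
L=w\,(\p_{\alpha_1}\p_{\beta_2}-\p_{\alpha_2}\p_{\beta_1})\,w^{-1}.
\]
Differentiation under the integral sign shows that $L$ annihilates the X-ray transform of every test function, and hence of every compactly supported integrable function. Also $L1=0$. Therefore $L(gh)=gLh+hLg+Q(g,h)$ and $L(e^h)=e^h(Lh+\frac12Q(h,h))$, where
\[
Q(g,h)=g_{\alpha_1}h_{\beta_2}+g_{\beta_2}h_{\alpha_1}-g_{\alpha_2}h_{\beta_1}-g_{\beta_1}h_{\alpha_2}.
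\]
Applying $L$ to \eqref{eq-main} near $\ell$ gives $Q(g,h)+\frac12gQ(h,h)=0$. In other words,
\[
Vh=0,\qquad V=Q\big(\log g+\tfrac12h,\ \cdot\ \big).
\]
The vector field $V$ is $C^1$, so $\supp h$ is invariant under its local flow.

Let $\varphi$ be the squared distance of a line from the center of the ball. On $\supp h$ we have $\varphi\le r^2=\varphi(\ell)$, and thus $V\varphi(\ell)=0$. At $\ell$ we have $d\varphi=2r\,d\alpha_2$. We also have $dh(\ell)=0$, because $h$ vanishes where $\varphi>r^2$. Hence $0=V\varphi(\ell)=-2r\,g_{\beta_1}(\ell)/g(\ell)$.
\end{proof}

\begin{lemma}\label{lm-generic}
The nondegenerate functions contain a dense $G_\delta$ subset of $C^\infty(\Ob)$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the six dimensional manifold of triples $(\ell,x,\Pi)$, where $\ell$ is a regular line, $x\in\ell$, and $\Pi\supset\ell$ is an oriented plane. Let $\ell_\psi$ be the rotation of $\ell$ about $x$ in $\Pi$ by the angle $\psi$, and define
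\[
Jf:\mathcal P\to\R^7,\qquad Jf=\Big(\frac{d^k}{d\psi^k}Xf(\ell_\psi)\Big|_{\psi=0}\Big)_{k=1}^7.
\]
If $Jf$ has no zero, then $f$ is nondegenerate.

At each triple, the linear map $C_c^\infty(\Omega)\ni v\mapsto Jv$ is onto. To see this, take $v$ supported near a point of $\ell\cap\Omega$ other than $x$, and equal on $\Pi$ to a product of functions of the polar coordinates about $x$. So for a compact set $\mathcal C\subset\mathcal P$ there is a finite dimensional space $E\subset C_c^\infty(\Omega)$ which is mapped onto $\R^7$ at every point of an open neighborhood $\mathcal C'$ of $\mathcal C$. For fixed $f$, the set
\[
\{(m,v)\in\mathcal C'\times E:J(f+v)(m)=0\}
\]
is a manifold of dimension $\dim E-1$, so its projection to $E$ has measure zero. Thus the open set of $f$ for which $Jf$ has no zero on $\mathcal C$ is dense. Exhaust $\mathcal P$ by compact sets and apply Baire's theorem.
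\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
In view of Lemma \ref{lm-generic} and the injectivity of $X$, it suffices to show that $b=0$. Suppose not, and let $K$ be the convex hull of $\supp b$. It has nonempty interior, and $K\subset\Omega^*\subset\Ob$ by Theorem \ref{thm-main}. In particular $\Omega$ is star-shaped and connected. As $\Omega$ is not convex, $K$ is not the convex hull of $\Ob$. So the support functions satisfy $H_K<H_\Omega$ on a nonempty open subset of $\mathbb S^2$.

By the theorems of Sard and Alexandrov, this subset contains a regular value $\omega$ of $\nu$ at which $H_K$ is twice differentiable. With $p=\nabla H_K(\omega)\in K$, there is then $r>0$ such that
\[
H_K(\omega')\le p\cdot\omega'+\tfrac r2|\omega'-\omega|^2=(p-r\omega)\cdot\omega'+r,\qquad\omega'\in\mathbb S^2.
\]
So $K$ lies in the ball of radius $r$ about $p-r\omega$. The point $p$ lies on the boundary of this ball, so it is extreme in $K$ and belongs to $\supp b$. The plane $\Pi=p+\omega^\perp$ meets $\Omega$, because $\Omega$ is connected and has points on both sides of it.

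We claim that $\Pi$ is transversal to $\p\Omega$. Suppose that it is tangent at $y$. Since $K\subset\Omega^*$ has interior points, $\nu(y)=\omega$, and so $A_y$ is invertible. The function $q(y')=(y'-p)\cdot\nu(y')$ is nonnegative on $\p\Omega$ and vanishes at $y$. Its gradient at $y$ is $A_y(y-p)$, and hence $y=p$. Its Hessian at $p$ is then $A_p$, which must be positive definite. So $p$ is an isolated point of $\Pi\cap\Ob$. This set is star-shaped about $p$, so it equals $\{p\}$. That is impossible, as $\Pi$ meets $\Omega$.

By Sard's theorem, almost every line in $\Pi$ through $p$ is transversal to the curve $\Pi\cap\p\Omega$, and hence to $\p\Omega$. An open set of lines in this pencil meets $\Omega$, and regularity is an open condition. So the pencil contains an open arc of regular lines. By Lemma \ref{lm-john}, $Xf_1$ is constant on this arc, contrary to the nondegeneracy of $f_1$.
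\end{proof}

\end{document}
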